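\documentclass[a4paper,UKenglish,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb,stmaryrd,tikz}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\Dist}{\overline{\mathcal{D}}_\omega}
\newcommand{\dtr}{d^{\mathsf{ptrace}}}
\newcommand{\dlog}{d^{\mathcal{L}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof that Probabilistic Metric Trace Distance Has No Characteristic Unary Modal Logic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Probabilistic Metric Trace Distance and Unary Modal Logics}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Modal and temporal logics}
\keywords{behavioural distance, probabilistic traces, coalgebraic modal logic}

\begin{document}
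\maketitle

\begin{abstract}
  A real-valued modal logic characterizes a behavioural distance if
  that distance is the supremum of the differences in truth value that
  formulae can produce. Forster et al.\ have shown that no coalgebraic
  modal logic with unary modalities does this for trace distance on
  probabilistic systems with a non-discrete metric on labels. Their
  proof establishes that all modalities are affine and then analyses a
  pair of branching processes. We give a short proof that needs
  neither step. It rests on a single inequality: a modality can
  combine a label distance~$v$ and a successor distance~$\delta$ into
  at most $v+\delta-v\delta$, whereas trace distance adds them. The
  counterexample is then just the pair of streams $aaa\cdots$ and
  $bbaaa\cdots$. The argument also yields an explicit error bound and
  extends to discontinuous modalities.
\end{abstract}

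\section{Introduction}\label{sec:intro}

Behavioural distances measure how far apart two processes are, and
\emph{characteristic logics} explain such measurements: whenever two
states are far apart, some formula takes correspondingly different
values on them, and no formula exaggerates the difference. This extends
the Hennessy-Milner theorem~\cite{HM85} to quantitative systems. For
probabilistic systems under branching-time semantics, a characteristic
logic is provided by van Breugel and Worrell~\cite{BW05}.

Linear time is different. Forster, Schr\"oder, Wild, Beohar, Gurke,
K\"onig, and Messing prove, as their first main result, that
\emph{probabilistic metric trace distance} is not characterized by any
coalgebraic modal logic with unary
modalities~\cite[Theorem~3.2]{FSW25}. They begin by showing that the
modalities of such a logic would satisfy an affinity law on all finite
distributions. They use this law to put distributions into a normal
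form, and finally estimate the logical distance of two branching
processes by means of a six-term coupling and Kantorovich-Rubinstein
duality.

We prove the same theorem (\autoref{thm:main}) without the affinity
law, the normal form, or the branching counterexample. We only ever
evaluate a modality on a \emph{single transition}. The idea is that a
modality sees the truth value~$t$ of a successor, but not where this
value comes from. It might come from a coin of bias~$t$ that chooses
between a state where some formula is true and one where it is false.
Two such coins whose biases differ by~$\delta$ can be made to agree
with probability $1-\delta$. So if they are preceded by labels at
distance~$v$, the resulting processes have trace distance at most
$(1-\delta)v+\delta$. The modality must respect this bound even when no
coins are present. But for deterministic processes, trace distance is
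the larger number $\min(v+\delta,1)$.

The complete proof is in \autoref{sec:trace}; it uses nothing beyond
the definitions. \autoref{sec:refinements} records two by-products,
which the proof does not depend on.

\subparagraph*{Related Work}
The closest work is~\cite{FSW25}, whose proof is the only earlier one
we know. We borrow one device from it, namely to realize truth values
approximately by mixing two states at distance~$1$ (Step~1 below). What
is new is the inequality~\eqref{eq:key} and the deterministic
counterexample; \autoref{rem:comparison} has a further comparison. The
same paper develops quantitative graded semantics and an expressivity
criterion for it. That part is independent of the impossibility theorem
and is not revisited here.

Characteristic logics do exist in neighbouring settings, such as
probabilistic trace equivalence~\cite{DMS19}, its continuous-time
version~\cite{DFR26}, and Eilenberg-Moore-style trace
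distances~\cite{FSW23}. Castiglioni and Tini~\cite{CT17} characterize
trace metrics through a distance between formulae, which is a different
notion of characterization from the one considered here.

\section{Preliminaries}\label{sec:prelims}

We work in the setting of~\cite{FSW25}.

\subparagraph*{Metric spaces}
All distances lie in $[0,1]$, and we put $x\oplus y=\min(x+y,1)$. A
space is \emph{discrete} if distinct points have distance~$1$. A
map~$f$ is \emph{nonexpansive} if always $d(f(x),f(y))\le d(x,y)$.
Powers $[0,1]^n$ carry the supremum metric. The \emph{Manhattan tensor}
$X\boxplus Y$ is the set $X\times Y$ with distance
$d(x,x')\oplus d(y,y')$ between $(x,y)$ and $(x',y')$.

We write $\Dist X$ for the space of finitely supported probability
distributions on~$X$, denoted by formal sums, under the
\emph{Kantorovich metric}\footnote{The formula displayed
  in~\cite[Example~2.2]{FSW25} has a truncated difference in place of
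  $\mu(x)-\nu(x)$. The calculations in that paper use the standard
  definition given here.}
\[\textstyle
  d(\mu,\nu)=\sup\big\{\,|\sum_x f(x)(\mu(x)-\nu(x))|\ \big|\
  f\colon X\to[0,1]\text{ nonexpansive}\,\big\}.
\]
We need two facts about it:
\begin{equation}\label{eq:kant}\textstyle
  d(\sum_i q_i\cdot x_i,\sum_i q_i\cdot y_i)\le\sum_i q_i\,d(x_i,y_i),
  \qquad d(1\cdot x,1\cdot y)=d(x,y).
\end{equation}
The first holds because $|f(x_i)-f(y_i)|\le d(x_i,y_i)$. The second
follows from the first together with the choice $f=d(x,-)$.

\subparagraph*{Coalgebra}
Let $\Act$ be a metric space of \emph{labels}, and let
$GX=\Dist(\Act\boxplus X)$. For $f\colon X\to Y$, the map $Gf$ sends
$\sum_i q_i\cdot(c_i,x_i)$ to $\sum_i q_i\cdot(c_i,f(x_i))$. A
\emph{probabilistic metric transition system} is a $G$-coalgebra, that
is, a metric space~$X$ of states with a nonexpansive map
$\gamma\colon X\to GX$. If~$X$ is discrete, then every map~$\gamma$
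qualifies.

\subparagraph*{Quantitative Coalgebraic Modal Logic}
A \emph{logic with unary modalities}
$\Log=(\Theta,\mathcal{O},\Lambda)$ has truth constants
$\theta\in\Theta$, propositional operators $p\in\mathcal{O}$ of finite
arity, and modalities $L\in\Lambda$. These are interpreted by numbers
$\hat\theta\in[0,1]$ and by nonexpansive maps
$\sem{p}\colon[0,1]^n\to[0,1]$ and $\sem{L}\colon G[0,1]\to[0,1]$,
respectively. On a coalgebra $(X,\gamma)$, each formula~$\phi$ defines
a map $X\to[0,1]$, which we also denote by~$\phi$:
\begin{gather*}
  \theta(x)=\hat\theta,\qquad
  p(\phi_1,\dots,\phi_n)(x)=\sem{p}(\phi_1(x),\dots,\phi_n(x)),\\
  (L\phi)(x)=\sem{L}\big(G\phi(\gamma(x))\big).
\end{gather*}
A formula is \emph{uniform} if all its truth constants occur under
equally many modalities. Subformulae of uniform formulae are uniform,
and if~$\phi$ is uniform then so is~$L\phi$. \emph{Logical distance} is
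given by
\[
  \dlog(x,y)=\sup\{\,|\phi(x)-\phi(y)|\mid\phi\text{ uniform}\,\}.
\]

\section{Probabilistic Metric Trace Semantics}\label{sec:trace}

\begin{defn}
  The \emph{trace distributions}
  $\mu^n_x\in\Dist(\Act^{\boxplus n})$ of a state~$x$ in a coalgebra
  $(X,\gamma)$ are defined as follows: $\mu^0_x$ is concentrated on the
  empty word, and
  $\mu^{n+1}_x(cw)=\sum_{y}\gamma(x)(c,y)\,\mu^n_y(w)$. The
  \emph{probabilistic metric trace distance} is
  $\dtr(x,y)=\sup_n d(\mu^n_x,\mu^n_y)$. A logic is \emph{invariant} if
  $\dlog\le\dtr$ on all coalgebras, and \emph{characteristic} if
  $\dlog=\dtr$ on all coalgebras.
\end{defn}

\noindent The whole argument takes place in one system.

\begin{example}\label{expl:system}
  Suppose that $\Act$ is not discrete, and fix labels $a,b$ whose
  distance $v=d(a,b)$ satisfies $0<v<1$. Take the discrete space of all
  expressions $ws_t$, with $w\in\{a,b\}^*$ and $t\in[0,1]$, and put
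  \[
    \gamma(s_t)=(1-t)\cdot(a,s_0)+t\cdot(b,s_1),\qquad
    \gamma(cz)=1\cdot(c,z)
  \]
  for $c\in\{a,b\}$ and states~$z$. Here is a part of the system, with
  probabilities~$1$ omitted.
  \begin{center}
    \begin{tikzpicture}[auto,>=stealth]
      \node (bb) at (0,0) {$bbs_0$};
      \node (b) at (2,0) {$bs_0$};
      \node (a) at (2,-1.1) {$as_0$};
      \node (s0) at (4,0) {$s_0$};
      \node (st) at (6.4,0) {$s_t$};
      \node (s1) at (8.8,0) {$s_1$};
      \path[->] (bb) edge node {$b$} (b)
                (b) edge node {$b$} (s0)
                (a) edge node[swap] {$a$} (s0)
                (st) edge node[swap] {$a$} node {$1-t$} (s0)
                (st) edge node {$b$} node[swap] {$t$} (s1)
                (s0) edge[loop above] node {$a$} (s0)
                (s1) edge[loop above] node {$b$} (s1);
    \end{tikzpicture}
  \end{center}
  The state $ws_t$ emits the stream $wa^\omega$ with probability $1-t$
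  and the stream $wb^\omega$ with probability~$t$. Its trace
  distributions arise by cutting off these streams. For $t\in\{0,1\}$
  only one stream is emitted, so by~\eqref{eq:kant} we just add up
  label distances:
  \begin{equation}\label{eq:det}
    \dtr(s_0,s_1)=1,\qquad \dtr(s_0,bs_0)=v,\qquad
    \dtr(as_0,bbs_0)=v\oplus v.
  \end{equation}
  For all $t,u\in[0,1]$, we moreover have
  \begin{equation}\label{eq:mix}
    \dtr(s_t,s_u)\le|t-u|,\qquad
    \dtr(as_t,bs_u)\le v+(1-v)|t-u|.
  \end{equation}
  To see this, apply~\eqref{eq:kant}, pairing the tail~$a^\omega$ with
  itself with weight $1-\max(t,u)$ and the tail~$b^\omega$ with itself
  with weight $\min(t,u)$. These pairs have total weight $1-|t-u|$.
  They have distance~$0$ in the first case and at most~$v$ in the
  second. The remaining pair has weight $|t-u|$ and distance at
  most~$1$.
\end{example}

\begin{theorem}[{\cite[Theorem~3.2]{FSW25}}]\label{thm:main}
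  If the space~$\Act$ of labels is not discrete, then no logic~$\Log$
  with unary modalities is characteristic for probabilistic metric
  trace distance.
\end{theorem}

\begin{proof}
  Assume that $\dlog=\dtr$ on the system of \autoref{expl:system}. In
  particular, every uniform formula is nonexpansive with respect
  to~$\dtr$. For $L\in\Lambda$, write
  $L(c,t)=\sem{L}(1\cdot(c,t))$. This is nonexpansive in~$t$
  by~\eqref{eq:kant}, and by the semantics of modalities,
  \begin{equation}\label{eq:step}
    (L\phi)(cz)=L(c,\phi(z)).
  \end{equation}

  \medskip\noindent\emph{Step 1: Realizing truth values.}
  Let $\epsilon>0$. Since $\dlog(s_0,s_1)=1$, there is a uniform
  formula~$\psi$ with $|\psi(s_0)-\psi(s_1)|\ge1-\epsilon$. Put
  $z_t=s_t$ if $\psi(s_0)\le\psi(s_1)$, and $z_t=s_{1-t}$ otherwise.
  Then $\psi(z_0)\le\epsilon$ and $\psi(z_1)\ge1-\epsilon$,
  and~\eqref{eq:mix} holds with~$z$ in place of~$s$. Hence, for all
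  $t\in[0,1]$,
  \begin{equation}\label{eq:calib}
    t-\epsilon\le\psi(z_1)-(1-t)\le\psi(z_t)\le\psi(z_0)+t\le t+\epsilon.
  \end{equation}

  \medskip\noindent\emph{Step 2: Bounding the modalities.}
  Let $L\in\Lambda$ and $t,u\in[0,1]$. By \eqref{eq:step}
  and~\eqref{eq:calib}, the numbers $L(a,t)$ and $L(b,u)$ are
  within~$\epsilon$ of $(L\psi)(az_t)$ and $(L\psi)(bz_u)$,
  respectively. As $L\psi$ is uniform, the latter two differ by at most
  $\dtr(az_t,bz_u)$. Since~$\epsilon$ was arbitrary,
  \eqref{eq:mix}~gives
  \begin{equation}\label{eq:key}
    |L(a,t)-L(b,u)|\le v+(1-v)|t-u|.
  \end{equation}

  \medskip\noindent\emph{Step 3: The counterexample.}
  Put $x=as_0$ and $y=bbs_0$. If $L\phi$ is uniform, then
  $|\phi(s_0)-\phi(bs_0)|\le v$ by~\eqref{eq:det}. So by
  \eqref{eq:step} and~\eqref{eq:key},
  \[
    |(L\phi)(x)-(L\phi)(y)|=|L(a,\phi(s_0))-L(b,\phi(bs_0))|
    \le v+(1-v)v=2v-v^2.
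  \]
  Truth constants also obey this bound, and propositional operators
  preserve it because they are nonexpansive. It therefore holds for all
  uniform formulae. But $2v-v^2=1-(1-v)^2$ is smaller than both~$2v$
  and~$1$, so
  \[
    \dlog(x,y)\le 2v-v^2<v\oplus v=\dtr(x,y),
  \]
  a contradiction.
\end{proof}

\begin{remark}\label{rem:comparison}
  Step~3 covers formulae of all depths at once, because the successors
  of~$x$ and~$y$ have trace distance~$v$. The corresponding estimate
  in~\cite{FSW25} is carried out for~$\phi$ of depth~$1$. The
  successors used there emit $a^\omega$ and $b^\omega$ and thus have
  trace distance~$1$. To cover deeper formulae in that proof, one
  should redirect their loops to a common sink.
\end{remark}

\section{Error Bounds and Unrestricted Modalities}\label{sec:refinements}

The proof uses the inequality $\dlog\ge\dtr$ on only two pairs of
states. Keeping track of~$\epsilon$ shows how large the error on these
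pairs has to be.

\begin{corollary}\label{cor:gap}
  For every invariant logic with unary modalities,
  $\dtr-\dlog\ge\frac13\min(v,1-v)^2$ on at least one of the pairs
  $(s_0,s_1)$ and $(as_0,bbs_0)$.
\end{corollary}

\begin{proof}
  If there are no uniform formulae, then $\dlog=0$ and the claim is
  clear. Otherwise, put $e=1-\dlog(s_0,s_1)$. Step~1 applies to every
  $\epsilon>e$, so Steps~2 and~3 give
  $\dlog(as_0,bbs_0)\le2v-v^2+2e$. Since
  $(v\oplus v)-(2v-v^2)=\min(v,1-v)^2$, the errors on the two pairs
  are~$e$ and at least $\min(v,1-v)^2-2e$.
\end{proof}

\begin{example}
  The bound $2v-v^2$ in Step~3 is attained. Take the logic with the
  truth constant~$0$, no propositional operators, and one modality~$L$
  that computes the expected value of
  $(c,t)\mapsto\min(v,d(b,c))+(1-v)t$. Then $L^n0$ is the expected
  value of $\sum_{i=1}^n(1-v)^{i-1}\min(v,d(b,c_i))$ over traces
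  $c_1\dots c_n$. This is a nonexpansive function
  $\Act^{\boxplus n}\to[0,1]$, so the logic is invariant. The formula
  $L^n0$ separates~$s_0$ from~$s_1$ by $1-(1-v)^n$, whence
  $\dlog(s_0,s_1)=1$. The formula $LL0$ separates $as_0$ from $bbs_0$
  by exactly $2v-v^2$.
\end{example}

\noindent Forster et al.\ also treat modalities that need not be
nonexpansive, under the extra assumption that some formula attains both
of the values~$0$ and~$1$~\cite[Appendix]{FSW25}. That assumption can
be dropped, as we show in the appendix.

\begin{theorem}\label{thm:unrestricted}
  \autoref{thm:main} remains true if modalities are interpreted by
  arbitrary maps $G[0,1]\to[0,1]$, with propositional operators still
  nonexpansive.
\end{theorem}

\section{Conclusions}

We have reduced the impossibility theorem for probabilistic metric
trace distance to one inequality about single transitions. Random
choice forces modalities to combine distances by the probabilistic sum
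$v+\delta-v\delta$, and this is too small even for deterministic
streams. The question about modalities of higher arity raised
in~\cite{FSW25} is not settled by our argument. To extend it, one would
have to realize tuples of truth values in Step~1, using several
formulae of the same depth.

\appendix
\section{Appendix: Details for \autoref{sec:refinements}}

\subsubsection*{Proof of \autoref{thm:unrestricted}}

Assume that $\Log$ is characteristic. Nonexpansiveness of modalities
was used only in Step~2, so Step~1 and~\eqref{eq:step} are still
available.

We first prove~\eqref{eq:key} for $t,u\in(0,1)$. Take
$0<\epsilon\le\min(t,1-t,u,1-u)$, and choose~$\psi$ and the
states~$z_q$ as in Step~1. The map $q\mapsto\psi(z_q)$ is continuous by
invariance, so the intermediate value theorem provides $t',u'$ with
$\psi(z_{t'})=t$ and $\psi(z_{u'})=u$. By~\eqref{eq:calib}, we have
$|t-t'|\le\epsilon$ and $|u-u'|\le\epsilon$. Thus
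\[
  |L(a,t)-L(b,u)|=|(L\psi)(az_{t'})-(L\psi)(bz_{u'})|
  \le v+(1-v)(|t-u|+2\epsilon),
\]
and we let $\epsilon$ tend to~$0$.

To handle the truth values $0$ and~$1$, add states $wr_t$ to the system,
for $w\in\{a,b\}^*$ and $t\in[0,1]$. Put
$\gamma(r_t)=(1-t)\cdot(a,s_0)+t\cdot(b,s_0)$ and treat prefixes as
before. Then $wr_t$ emits $wa^\omega$ with probability $1-t$ and
$wba^\omega$ with probability~$t$. By~\eqref{eq:kant},
\[
  \dtr(wr_t,wr_u)\le v|t-u|,\qquad \dtr(ar_0,br_0)=v,\qquad
  \dtr(ar_0,br_1)=v\oplus v.
\]
Let $L\phi$ be uniform, and put $g(t)=\phi(r_t)$. By invariance, we have
$|g(t)-g(u)|\le v|t-u|$, and the maps
$t\mapsto L(c,g(t))=(L\phi)(cr_t)$ are continuous for $c\in\{a,b\}$. We
claim that
\begin{equation}\label{eq:boundary}
  |L(a,g(t))-L(b,g(u))|\le 2v-v^2\qquad\text{for all }t,u\in[0,1].
\end{equation}
If $g$ is constant, then the left-hand side equals
$|(L\phi)(ar_0)-(L\phi)(br_0)|$, which is at most $v\le2v-v^2$.
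Otherwise, let $S=\{t\mid 0<g(t)<1\}$. The previous paragraph
gives~\eqref{eq:boundary} for $t,u\in S$, and continuity extends it to
the closure~$\overline S$. The set $g(\overline S)$ is compact and
contains the interior of the nondegenerate interval $g([0,1])$, so it
is the whole interval. Since~\eqref{eq:boundary} depends only on the
values $g(t)$ and $g(u)$, the claim follows.

In particular, $|(L\phi)(ar_0)-(L\phi)(br_1)|\le2v-v^2$. As in Step~3,
this bound passes to all uniform formulae, contradicting
$\dlog(ar_0,br_1)=v\oplus v$. \qed

\end{document}
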